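\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dpr}{^{\prime\prime}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

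\begin{document}

\title[Normalizers in free Bogoljubov crossed products]
{Normalizers in free Bogoljubov crossed products via the Toeplitz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the crossed product by a free Bogoljubov action of an arbitrary countable group $G$. Houdayer proved that a subalgebra which is amenable relative to $\LL(G)$ either embeds into $\LL(G)$ inside $M$ or has a normalizer which is again amenable relative to $\LL(G)$. We give a short self-contained proof of this dichotomy. It uses no malleable deformation, no weak compactness and none of the normalizer theorems of Popa--Vaes, Ioana and Vaes. Instead, a Cotlar type identity in the Toeplitz algebra shows that all the central states of the subalgebra overlap one fixed state, and a vector of minimal norm then gives a state which is central for the normalizer. We also give short proofs of Houdayer's theorems on property Gamma and on amenable and Gamma extensions of $\LL(G)$.
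\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Voiculescu's free Gaussian functor \cite{VDN92} turns a real Hilbert space $H_\R$ into a tracial von Neumann algebra $\Gamma(H_\R)\dpr$, generated by semicircular elements $W(\xi)$, $\xi \in H_\R$, and isomorphic to the von Neumann algebra of the free group of rank $\dim H_\R$. An orthogonal representation $\pi : G \to \mathcal O(H_\R)$ of a countable group induces the \emph{free Bogoljubov action} of $G$, in which $g$ sends $W(\xi)$ to $W(\pi(g)\xi)$. We are concerned with the crossed product $M = \Gamma(H_\R)\dpr \rtimes_\pi G$.

When $G$ is trivial, Ozawa and Popa \cite{OP07} proved that $M$ is \emph{strongly solid}: the normalizer of a diffuse amenable subalgebra generates an amenable algebra. Their proof derives a \emph{weak compactness} property from the complete metric approximation property and plays it against a malleable deformation. Houdayer and Shlyakhtenko \cite{HS09} adapted this method to amenable groups $G$. Arbitrary groups were treated by Houdayer in \cite{Ho12}. Here we reprove the theorems of \cite{Ho12} by direct computations with creation operators.

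\subsection*{Normalizers of relatively amenable subalgebras}

Our main purpose is to give a simple proof of the central result of \cite{Ho12}. The terminology is recalled in Section \ref{preliminaries}.

\begin{letterthm}[{\cite[Theorem B]{Ho12}}]\label{thmA}
Let $\pi : G \to \mathcal O(H_\R)$ be an orthogonal representation of a countable group and put $M = \Gamma(H_\R)\dpr \rtimes_\pi G$. Suppose that $p \in M$ is a nonzero projection and that the von Neumann subalgebra $A \subset pMp$ is amenable relative to $\LL(G)$ inside $M$. Then $A \preceq_M \LL(G)$, or $\mathcal N_{pMp}(A)\dpr$ is amenable relative to $\LL(G)$ inside $M$.
\end{letterthm}

The proof in \cite{Ho12} deforms $A$ inside $M \ast_{\LL(G)} M$, applies Vaes's theorem on normalizers in amalgamated free products \cite{Va13}, and returns to $M$ through an intertwining theorem. Vaes's theorem refines work of Ioana \cite{Io12} and rests on the dichotomy of Popa and Vaes for actions of free groups \cite{PV11}, which in turn rests on a relative form of weak compactness. Krogager and Vaes \cite[Theorem 4.1]{KV16} extended Theorem \ref{thmA} to operator valued semicircular systems by the same route. We know of no earlier proof of Theorem \ref{thmA} that avoids this chain of results. Weak compactness is also used in the recent boundary approach of Isono to $q$-Araki--Woods factors \cite{Is26}. For trivial $G$ there is another proof, through the random matrix solution of the Peterson--Thom conjecture \cite{HJK23}.

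Our proof needs only Popa's intertwining criterion and textbook facts: Kaplansky's density theorem, Fell's absorption principle and the Powers--St\o rmer inequality. To describe it, take $p = 1$. Let $\cC(A)$ be the set of $A$-central states on the basic construction $\cM = \langle M, e_{\LL(G)}\rangle$ that extend the trace. This set is nonempty by hypothesis, the normalizer of $A$ acts on it, and we are looking for a fixed point. Let $\cT \subset \cM$ be the $\ast$-algebra generated by $G$ and the left creation operators. There are three steps.
\begin{itemize}
\item If $A \npreceq_M \LL(G)$, the restrictions to $\cT$ of the states in $\cC(A)$ lie in a ball of radius strictly less than $2$ around one fixed state (Theorem \ref{overlap}).
\item A Poisson kernel turns these states into normal states on $\cM$. It does not increase their distances, and it is asymptotically equivariant under the unitaries of $M$ (Theorem \ref{poisson}).
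\item The closed convex hull of the square roots of the normal states therefore stays away from $0$. In the limit it is invariant under the normalizer, which must fix its element of minimal norm (Section \ref{normalizers}).
\end{itemize}

The first step is the new one. Its model is a familiar fact about a free group $\Gamma$. If $g_n \in \Gamma$ preserve a probability measure $\mu$ on $\partial \Gamma$ and $g_n^{\pm 1} \to z_\pm \in \partial\Gamma$, then $\mu(\{z_+, z_-\}) \geq 1/2$. Boundary arguments of this kind were developed for equivalence relations by Adams \cite{Ad94}. We replace the dynamics by an algebraic identity (Proposition \ref{cotlar}), which is a variant of the Cotlar formula of Mei and Ricard for free Hilbert transforms \cite[Section 3.1]{MR16}. The Poisson kernel is Popescu's \cite{Pop99}. The idea of studying amenable subalgebras through their central states on a boundary algebra is due to Boutonnet and Carderi \cite{BC14}.

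\subsection*{Property Gamma and extensions of $\LL(G)$}

The other three theorems of \cite{Ho12} also have short proofs in this setting. These proofs do not depend on Theorem \ref{thmA}.

\begin{letterthm}[{\cite[Theorem A]{Ho12}}]\label{thmB}
Assume that $\pi$ is faithful, that $\dim H_\R \geq 2$ and that $\pi(G)$ is discrete for the strong topology of $\mathcal O(H_\R)$. Then $M$ is a ${\rm II_1}$ factor without property Gamma.
\end{letterthm}

This follows from one commutator inequality, in the spirit of Dabrowski's argument in \cite{Da08}.

\begin{letterthm}[{cf.\ \cite[Theorems D and E]{Ho12}}]\label{thmC}
Let $K_\R \subset H_\R$ be a closed invariant subspace and put $N = \Gamma(H_\R \ominus K_\R)\dpr \rtimes G$. A von Neumann algebra $P$ with $\LL(G) \subset P \subset M$ is contained in $N$ in each of the following cases.
\begin{enumerate}
\item $\pi | K_\R$ is weakly mixing and $P$ is amenable, or merely amenable relative to $\LL(G)$ inside $M$.
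\item $\pi | K_\R$ is mixing and $P$ has property Gamma.
\end{enumerate}
\end{letterthm}

As usual, mixing presupposes that $G$ is infinite. As in \cite{Ho12}, property Gamma for $P$ means that $P' \cap P^\omega$ is diffuse. The assumptions made in \cite{Ho12} that $G$ is amenable and $\pi$ is faithful are not needed. The proof of Theorem \ref{thmC} is an instance of the central state method of \cite{BC14, Oz15, BH16}, by which case (1) with $K_\R = H_\R$ was already obtained in \cite[Theorem 5.1]{KV16}.

\subsection*{Notations}

The group $G$ is countable and $H_\R$ is separable. We keep the notation $M = \Gamma(H_\R)\dpr \rtimes_\pi G$ throughout and put $B = \LL(G)$. The trace of $M$ is $\tau$ and its unit ball is $(M)_1$. We write $\widehat x \in \LL^2(M)$ for the vector defined by $x \in M$, and $R_y \widehat x = \widehat{xy}$. Inner products are linear in the first variable, and $\omega$ is a free ultrafilter on $\N$.

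\tableofcontents

\section{Preliminaries}\label{preliminaries}

\subsection{The Fock space model}

Let $H$ be the complexification of $H_\R$ and let $\cF = \C\Omega \oplus \bigoplus_{n \geq 1} H^{\otimes n}$. A \emph{word} of length $|w| = n$ is a tensor $w = \xi_1 \otimes \cdots \otimes \xi_n$ with letters $\xi_i \in H_\R$. The empty word is $\Omega$. Let $\ell(w)$ be the operator $v \mapsto w \otimes v$ on $\cF$, so that $\ell(w) = \ell(\xi_1) \cdots \ell(\xi_n)$ and $\ell(\Omega) = 1$. Put $\rho(g) = \bigoplus_{n \geq 0} \pi(g)^{\otimes n}$.

We have $\LL^2(M) = \cF \otimes \ell^2(G)$ with $\widehat 1 = \Omega \otimes \delta_e$, and we let $\ell(w)$ act on the first tensor factor. The algebra $M$ is the weak closure of the $\ast$-algebra $M_0$ generated by the operators $W(\xi) = \ell(\xi) + \ell(\xi)^*$ and $u_g = \rho(g) \otimes \lambda_g$. The $u_g$ generate $B$. For $\xi, \eta \in H_\R$,
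\begin{equation}\label{relations}
\ell(\xi)^* \ell(\eta) = \langle \xi, \eta \rangle 1, \qquad u_g \ell(\xi) = \ell(\pi(g)\xi) u_g.
\end{equation}
The usual \emph{Wick products} are
\begin{equation}\label{wick}
W(\xi_1 \otimes \cdots \otimes \xi_n) = \sum_{k = 0}^n \ell(\xi_1) \cdots \ell(\xi_k) \ell(\xi_{k + 1})^* \cdots \ell(\xi_n)^*.
\end{equation}
Taking the adjoint reverses the word. For $w = \xi_1 \otimes \cdots \otimes \xi_n$ with $n \geq 1$, \eqref{relations} gives
$$W(w) W(\eta) = W(w \otimes \eta) + \langle \xi_n, \eta \rangle W(\xi_1 \otimes \cdots \otimes \xi_{n - 1}).$$
Hence $M_0$ is the linear span of the elements $W(w) u_g$, and $W(w) u_g \widehat 1 = w \otimes \delta_g$. The same recursion shows that the commutator $[R_{W(\eta)}, \ell(\xi)]$ vanishes on $w \otimes \delta_g$ if $|w| \geq 1$, and multiplies $\Omega \otimes \delta_g$ by $\langle \xi, \pi(g) \eta \rangle$. In other words,
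\begin{equation}\label{commutator}
[R_{W(\eta)}, \ell(\xi)] \, \widehat x = \sum_{g \in G} \langle \xi, \pi(g) \eta \rangle \, \tau(x u_g^*) \, \widehat{u_g} \qquad (x \in M).
\end{equation}

\subsection{The Toeplitz algebra}

The basic construction $\cM = \langle M, e_B \rangle$ is the commutant of the right action of $B$. Thus
$$\cM = \mathbf B(\cF) \ovt \lambda(G)\dpr.$$
Let $\cT \subset \cM$ be the $\ast$-algebra generated by the $\ell(\xi)$ and the $u_g$, with no closure taken. It contains $M_0$, and by \eqref{relations} it is spanned by the operators $\ell(v) u_g \ell(w)^*$. The creation operators generate $\mathbf B(\cF)$ as a von Neumann algebra, so $\cT$ is weakly dense in $\cM$.

\begin{lem}\label{span}
The following hold.
\begin{enumerate}
\item If the last letter of a word $w$ is $\xi$, then $\ell(w) \in M_0 \ell(\xi) + M_0$.
\item $\cT$ is spanned by the operators $\ell(w) x$, where $w$ is a word and $x \in M_0$.
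\item $\cT$ is spanned by $M_0$ and the operators $b \ell(\xi) c$ with $b, c \in M_0$ and $\xi \in H_\R$. The same holds with $\ell(\xi)^*$ in place of $\ell(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows by induction on $|w|$ from the identity $\ell(\xi_1) \ell(\xi_2) = W(\xi_1) \ell(\xi_2) - \langle \xi_1, \xi_2 \rangle 1$. The span in (2) contains $1$. It is stable under left multiplication by $u_g$, $\ell(\xi)$ and $\ell(\xi)^*$, by \eqref{relations} and because $\ell(\xi)^* x = W(\xi) x - \ell(\xi) x$. So it equals $\cT$. For (3), combine (1) and (2), and then take adjoints.
\end{proof}

The algebra $\cT$ preserves the subspace $\widehat{M_0}$ of $\LL^2(M)$. For $T \in \cT$ and $x \in M_0$, we may therefore define elements $T \lact x$ and $x \ract T$ of $M_0$ by
$$\widehat{T \lact x} = T \widehat x, \qquad x \ract T = (T^* \lact x^*)^*.$$
These are a left and a right action of $\cT$ on $M_0$. They agree with the operator products $Tx$ and $xT$ when $T \in M_0$, but not in general. For instance,
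\begin{equation}\label{actions}
\begin{aligned}
\ell(\xi) \lact (W(w) u_g) &= W(\xi \otimes w) u_g, \\
(W(w) u_g) \ract \ell(\eta)^* &= W(w \otimes \pi(g) \eta) u_g.
\end{aligned}
\end{equation}

\subsection{Intertwining and relative amenability}

Let $A \subset pMp$ be a von Neumann subalgebra. By Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03}, we have $A \npreceq_M B$ if and only if there is a sequence $a_n \in \mathcal U(A)$ such that
\begin{equation}\label{popa}
\lim_n \|E_B(y a_n z)\|_2 = 0 \quad \text{for all } y, z \in M.
\end{equation}

A functional $\varphi$ on $\cM$ is \emph{$A$-central} if $\varphi(aT) = \varphi(Ta)$ for all $a \in A$ and $T \in \cM$. Let $\cC(A)$ be the set of $A$-central positive functionals on $\cM$ such that $\varphi(x) = \tau(px)$ for all $x \in M$. Such functionals vanish at $1 - p$, so they are supported on $p \cM p$. By definition \cite{OP07}, $A$ is \emph{amenable relative to $B$ inside $M$} if $\cC(A) \neq \emptyset$. This is the case when $A$ is amenable: compress to $\LL^2(A)$ and apply a hypertrace extending $\tau|_A$.

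\subsection{Positive functionals on the basic construction}

Let $\cS$ be the set of positive functionals $\varphi$ on $\cM$, not necessarily normal, such that $\varphi|_M \leq \tau$. For $\varphi \in \cS$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\varphi(xT)|, \ |\varphi(Tx)| \leq \|x\|_2 \|T\| \qquad (x \in M, \ T \in \cM).
\end{equation}
Put $\varphi^x(T) = \varphi(x^* T x)$. If $\varphi \in \cS$ and $x \in (M)_1$, then $\varphi^x \in \cS$.

Let $\Tr$ be the canonical semifinite trace on $\cM$. For a normal positive functional $\varphi = \Tr(h \, \cdot)$, put $\varphi^{1/2} = h^{1/2} \in \LL^2(\cM, \Tr)$. Then $\varphi(T) = \langle T \varphi^{1/2}, \varphi^{1/2} \rangle$, and $(\varphi^u)^{1/2} = u \varphi^{1/2} u^*$ for every unitary $u$. The Powers--St\o rmer inequality \cite[Lemma 2.10]{Ha75} states that
\begin{equation}\label{PS}
\|\varphi^{1/2} - \psi^{1/2}\|^2 \leq \|\varphi - \psi\|
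\end{equation}
for all normal positive functionals $\varphi$ and $\psi$.

\section{Uniform overlap of central functionals}

This section contains the key estimate. Two positive functionals of mass $\tau(p)$ are always at distance at most $2\tau(p)$. We improve on this bound uniformly over $\cC(A)$.

\begin{theo}\label{overlap}
Let $A \subset pMp$ be a von Neumann subalgebra with $A \npreceq_M B$. There is $\psi \in \cS$ with $\psi(1) = \tau(p)$ such that
$$\| (\varphi - \psi)|_{\cT} \| \leq 2 \tau(p) - \tfrac17 \tau(p)^2 \quad \text{for all } \varphi \in \cC(A).$$
\end{theo}

We derive it from an asymptotic Cotlar identity.

\begin{df}
A sequence $x_n \in M_0$ is \emph{$B$-null} if $\|E_B(y x_n z)\|_2 \to 0$ for all $y, z \in M_0$. A sequence in $\cT$ is \emph{negligible} if it is a finite sum of sequences of the form $y_n X$ or $X y_n$, where $X \in \cT$ is fixed, $y_n \in M_0$ and $\|y_n\|_2 \to 0$.
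\end{df}

\begin{prop}\label{cotlar}
If $(x_n)$ is $B$-null and $S, T \in \cT$, then the sequence
$$D_n = T x_n S - (T \lact x_n) S - T (x_n \ract S) + T \lact (x_n \ract S)$$
is negligible.
\end{prop}

In the last three terms of $D_n$, the factor that depends on $n$ lies in $M_0$ and stands at one end of the product. So \eqref{CS} applies to them, although it does not apply to $T x_n S$.

\begin{proof}[Proof of Theorem \ref{overlap} using Proposition \ref{cotlar}]
Choose $a_n \in \mathcal U(A)$ satisfying \eqref{popa} and define
$$\psi(T) = \frac12 \lim_{n \to \omega} \left( \langle T \widehat{a_n}, \widehat{a_n} \rangle + \langle T \widehat{a_n^*}, \widehat{a_n^*} \rangle \right) \qquad (T \in \cM).$$
Then $\psi(x) = \tau(px)$ for $x \in M$. By Kaplansky's density theorem, there are $x_n \in M_0$ with $\|x_n\| \leq 1$ and $\|x_n - a_n\|_2 \to 0$. The sequence $(x_n)$ is $B$-null.

Fix $\varphi \in \cC(A)$ and $T \in \cT$ with $0 \leq T \leq 1$. We estimate $\varphi(a_n^* T x_n T)$ in two ways. First,
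$$a_n^* x_n - a_n^* T x_n T = a_n^* (1 - T) x_n + a_n^* T x_n (1 - T).$$
By centrality, $\varphi(a_n^* (1 - T)^2 a_n) = \varphi((1 - T)^2) \leq \varphi(1 - T)$. By the Cauchy--Schwarz inequality, the value of $\varphi$ on each term of the right hand side has modulus at most $\varphi(1 - T)^{1/2}$. Since $\varphi(a_n^* x_n) = \tau(a_n^* x_n) \to \tau(p)$, we get
\begin{equation}\label{lower}
\lim_{n \to \omega} |\varphi(a_n^* T x_n T)| \geq \tau(p) - 2 \varphi(1 - T)^{1/2}.
\end{equation}

Second, apply Proposition \ref{cotlar} with $S = T$. By \eqref{CS} we have $\varphi(a_n^* D_n) \to 0$. Applying \eqref{CS} to the last three terms of $D_n$ as well, we obtain
\begin{align*}
|\varphi(a_n^* T x_n T)| &\leq \|T \lact x_n\|_2 + 2 \|x_n \ract T\|_2 + o(1) \\
&= \|T \widehat{a_n}\| + 2 \|T \widehat{a_n^*}\| + o(1).
\end{align*}
Since $T^2 \leq T$, we have $\lim_{n \to \omega} (\|T \widehat{a_n}\|^2 + \|T \widehat{a_n^*}\|^2) \leq 2 \psi(T)$. Therefore
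\begin{equation}\label{upper}
\lim_{n \to \omega} |\varphi(a_n^* T x_n T)| \leq \sqrt{10} \, \psi(T)^{1/2}.
\end{equation}

Together, \eqref{lower} and \eqref{upper} give $\tau(p)^2 \leq 14 \left( \varphi(1 - T) + \psi(T) \right)$. As $\varphi(1) = \psi(1) = \tau(p)$, it follows that
$$(\varphi - \psi)(2T - 1) = 2\tau(p) - 2 \left( \varphi(1 - T) + \psi(T) \right) \leq 2 \tau(p) - \tfrac17 \tau(p)^2.$$
Every selfadjoint contraction in $\cT$ has the form $2T - 1$, and $\varphi - \psi$ is hermitian. The theorem follows.
\end{proof}

For the proof of Proposition \ref{cotlar}, we need to know that $\cT$ asymptotically commutes with right multiplications along a $B$-null sequence.

\begin{lem}\label{commute}
If $(x_n)$ is $B$-null, $T \in \cT$ and $y \in M_0$, then
$$\|T \lact (x_n y) - (T \lact x_n) y\|_2 \to 0 \quad \text{and} \quad \|(y x_n) \ract T - y (x_n \ract T)\|_2 \to 0.$$
\end{lem}

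\begin{proof}
The class of $B$-null sequences is stable under adjoints and under left and right multiplication by $M_0$. So it is enough to prove the first statement, which reads $[T, R_y] \widehat{x_n} \to 0$. By Lemma \ref{span}(3), we may assume that $T = \ell(\xi)$. By the Leibniz rule, we may assume that $y = u_g$ or $y = W(\eta)$. In the first case the commutator is zero. In the second case, \eqref{commutator} gives $\|[T, R_y] \widehat{x_n}\| \leq \|\xi\| \|\eta\| \|E_B(x_n)\|_2 \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cotlar}]
We first show that $D_n$ lies in $M_0$ up to a negligible sequence. If $T \in M_0$, then $D_n = 0$. If $S \in M_0$, the first and third terms cancel and $D_n \in M_0$. By bilinearity and Lemma \ref{span}(3), it remains to consider
$$T = b \ell(\xi) c, \qquad S = d \ell(\eta)^* f \qquad (b, c, d, f \in M_0).$$

Let $w$ be a word of length $m$, and let $t_0, \dots, t_{m + 2}$ be the terms of the sum \eqref{wick} for $W(\xi \otimes w \otimes \eta)$. Then $\ell(\xi) W(w \otimes \eta)$ is this sum without $t_0$, $W(\xi \otimes w) \ell(\eta)^*$ is this sum without $t_{m + 2}$, and $\ell(\xi) W(w) \ell(\eta)^*$ is this sum without both. Hence
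$$\ell(\xi) W(w) \ell(\eta)^* - W(\xi \otimes w) \ell(\eta)^* - \ell(\xi) W(w \otimes \eta) = - W(\xi \otimes w \otimes \eta).$$
Replace $\eta$ by $\pi(g) \eta$ and multiply on the right by $u_g$. By \eqref{actions} and linearity, we get for all $y \in M_0$
$$\ell(\xi) y \ell(\eta)^* - (\ell(\xi) \lact y) \, \ell(\eta)^* - \ell(\xi) \, (y \ract \ell(\eta)^*) \in M_0.$$
Take $y = c x_n d$ and multiply by $b$ on the left and by $f$ on the right:
$$T x_n S - \bigl( T \lact (x_n d) \bigr) \, \ell(\eta)^* f - b \ell(\xi) \, \bigl( (c x_n) \ract S \bigr) \in M_0.$$
By Lemma \ref{commute}, the two subtracted terms differ from $(T \lact x_n) S$ and $T (x_n \ract S)$, respectively, by negligible sequences. The last term of $D_n$ belongs to $M_0$.

Thus, for all $S, T \in \cT$, we can write $D_n = z_n + Z_n$ with $z_n \in M_0$ and $(Z_n)$ negligible. To see that $\|z_n\|_2 \to 0$, apply this equality to the vector $\widehat 1$. We have $Z_n \widehat 1 \to 0$, because $\|y X \widehat 1\| \leq \|y\|_2 \|X \lact 1\|$ and $\|X y \widehat 1\| \leq \|X\| \|y\|_2$ for $y \in M_0$ and $X \in \cT$. The last two terms of $D_n$ cancel on $\widehat 1$. So with $s = S \lact 1 \in M_0$, Lemma \ref{commute} gives
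$$\|D_n \widehat 1\| = \|T \lact (x_n s) - (T \lact x_n) s\|_2 \to 0.$$
Hence $\|z_n\|_2 \to 0$ and $(D_n)$ is negligible.
\end{proof}

\section{Poisson transforms of positive functionals}

We now replace the functionals in $\cS$ by normal ones, using Popescu's Poisson kernel \cite{Pop99}.

\begin{theo}\label{poisson}
To each $\varphi \in \cS$ and $0 < r < 1$ one can associate a normal functional $\varphi_r \in \cS$ with $\varphi_r(1) = \varphi(1)$, in such a way that for all $\varphi, \psi \in \cS$ and $x \in (M)_1$:
\begin{enumerate}
\item $\|\varphi_r - \psi_r\| \leq \|(\varphi - \psi)|_{\cT}\|$;
\item $\lim_{r \to 1} \|(\varphi^x)_r - (\varphi_r)^x\| = 0$.
\end{enumerate}
\end{theo}

\begin{proof}
Call a unital $\ast$-representation of $\cT$ on a Hilbert space $\cK$ \emph{regular} if the representation $g \mapsto u_g$ of $G$ on $\cK$ is contained in a multiple of the regular representation. In that case $\lambda(G)\dpr$ acts normally on $\cK$. Hence $\cM = \mathbf B(\cF) \ovt \lambda(G)\dpr$ has a normal representation $\sigma$ on $\cF \otimes \cK$ such that
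$$\sigma(\ell(\xi)) = \ell(\xi) \otimes 1, \qquad \sigma(u_g) = \rho(g) \otimes u_g.$$

\step{1}{The Poisson kernel of a regular representation.}
Fix an orthonormal basis $(e_i)$ of $H_\R$. On $\cK$, the strong sum $q = \sum_i \ell(e_i) \ell(e_i)^*$ is the projection onto the closed span of $\ell(H_\R) \cK$, so it commutes with every $u_g$. Define $V_r : \cK \to \cF \otimes \cK$ by
$$V_r \kappa = \sum_w r^{|w|} \, w \otimes (1 - r^2 q)^{1/2} \ell(w)^* \kappa,$$
where $w$ runs over the words in the letters $e_i$. The numbers $s_n = \sum_{|w| = n} \|\ell(w)^* \kappa\|^2$ are at most $\|\kappa\|^2$, and
$$\|V_r \kappa\|^2 = \sum_{n \geq 0} \left( r^{2n} s_n - r^{2n + 2} s_{n + 1} \right) = \|\kappa\|^2.$$
So $V_r$ is an isometry. We have $V_r^*(w \otimes \kappa) = r^{|w|} \ell(w) (1 - r^2 q)^{1/2} \kappa$ for the words $w$ above, and then for all words by linearity and continuity. It follows that $V_r^* \sigma(\ell(\xi)) = r \ell(\xi) V_r^*$ and $V_r^* \sigma(u_g) = u_g V_r^*$. Consequently,
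\begin{equation}\label{kernel}
V_r^* \, \sigma\bigl(\ell(v) u_g \ell(w)^*\bigr) \, V_r = r^{|v| + |w|} \, \ell(v) u_g \ell(w)^* \quad \text{on } \cK.
\end{equation}

The representation of $\cT$ on $\LL^2(M)$ is regular. Applied to it, \eqref{kernel} shows that
$$\Phi_r(\ell(v) u_g \ell(w)^*) = r^{|v| + |w|} \, \ell(v) u_g \ell(w)^*$$
defines a unital positive contraction $\Phi_r : \cT \to \cT$. For every $T \in \cT$, we have $\|\Phi_r(T) - T\| \to 0$ as $r \to 1$. By \eqref{wick}, $\Phi_r(W(w) u_g) = r^{|w|} W(w) u_g$. So $\Phi_r$ maps $M_0$ into itself and preserves $\tau$ on $M_0$.

\step{2}{For $\varphi \in \cS$, the functional $\varphi \circ \Phi_r$ has a unique normal extension $\varphi_r$ to $\cM$.}
Uniqueness holds because $\cT$ is weakly dense in $\cM$. For existence, consider the GNS representation of $(\cM, \varphi)$, with cyclic vector $\zeta$. Put $\cK_0 = \overline{M \zeta}$ and let $\cK$ be the closed span of the subspaces $\ell(w) \cK_0$. By Lemma \ref{span}(2), $\cK$ is invariant under $\cT$.

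This representation of $\cT$ is regular. Indeed, $M$ acts normally on $\cK_0$ since $\varphi|_M \leq \tau$. The isometries
$$H^{\otimes n} \otimes \cK_0 \to \cK : w \otimes \kappa \mapsto \ell(w) \kappa \qquad (n \geq 0)$$
intertwine $\pi(g)^{\otimes n} \otimes u_g$ with $u_g$, and their ranges span a dense subspace of $\cK$. By Fell's absorption principle, each representation $H^{\otimes n} \otimes \cK_0$ of $G$ is contained in a multiple of the regular representation. Hence so is $\cK$.

By \eqref{kernel}, the required extension is $\varphi_r(T) = \langle \sigma(T) V_r \zeta, V_r \zeta \rangle$. It is positive and $\varphi_r(1) = \varphi(1)$. For $x \in M_0$,
$$\varphi_r(x^* x) = \varphi(\Phi_r(x^* x)) \leq \tau(\Phi_r(x^* x)) = \tau(x^* x).$$
By normality, $\varphi_r \in \cS$. By Kaplansky's density theorem, the norm of $\varphi_r - \psi_r$ can be computed on $\cT$. Since $\Phi_r$ is a contraction, this gives (1).

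\step{3}{Proof of {\rm (2)}.}
The vector $\sigma(x) V_r \zeta$ implements $(\varphi_r)^x$. The vector $V_r x \zeta$ implements a normal extension of $\varphi^x \circ \Phi_r$, which must be $(\varphi^x)_r$. So it suffices to show that
\begin{equation}\label{equivariance}
\lim_{r \to 1} \|\sigma(x) V_r \zeta - V_r x \zeta\| = 0 \qquad (x \in M).
\end{equation}
Both vectors depend linearly on $x$ and have norm at most $\|x\|_2$. We may therefore assume that $x \in M_0$. Then the square of the norm in \eqref{equivariance} equals
$$\varphi(\Phi_r(x^* x)) - 2 \operatorname{Re} \varphi(x^* \Phi_r(x)) + \varphi(x^* x),$$
which tends to $0$ as $r \to 1$.
\end{proof}

\section{Normalizers in $\Gamma(H_\R)\dpr \rtimes_\pi G$}\label{normalizers}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume that $\cC(A) \neq \emptyset$ and $A \npreceq_M B$, and put $P = \mathcal N_{pMp}(A)\dpr$. We must show that $\cC(P) \neq \emptyset$.

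\step{1}{There is a nonzero $P$-central functional $\theta \in \cS$ with $\theta(1 - p) = 0$.}
Consider the group $\mathcal G = \{v + 1 - p : v \in \mathcal N_{pMp}(A)\}$ of unitaries of $M$. If $\varphi \in \cC(A)$ and $u \in \mathcal G$, then $\varphi^u \in \cC(A)$.

Let $\mathcal L$ be the Hilbert space ultrapower of $\LL^2(\cM, \Tr)$ along $\omega$, with its commuting left and right actions of $\cM$. Fix a sequence $r_k \to 1$ in $(0, 1)$. For $\varphi \in \cS$, put
$$\eta_\varphi = \bigl( (\varphi_{r_k})^{1/2} \bigr)_k \in \mathcal L.$$
Let $\psi$ be given by Theorem \ref{overlap}. For all $\varphi \in \cC(A)$, we claim that:
\begin{itemize}
\item[(a)] $\|x \eta_\varphi\| \leq \|x\|_2$ for all $x \in M$, and $(1 - p) \eta_\varphi = 0$;
\item[(b)] $u \eta_\varphi u^* = \eta_{\varphi^u}$ for all $u \in \mathcal G$;
\item[(c)] $\operatorname{Re} \langle \eta_\varphi, \eta_\psi \rangle \geq \tau(p)^2 / 14$.
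\end{itemize}
The first part of (a) holds because $\varphi_r \in \cS$. The second part follows from Theorem \ref{poisson}(2) with $x = 1 - p$, since $\varphi^{1 - p} = 0$. Statement (b) follows from Theorem \ref{poisson}(2) and \eqref{PS}. For (c), note that $\|\eta_\varphi\|^2 = \|\eta_\psi\|^2 = \tau(p)$, while \eqref{PS}, Theorem \ref{poisson}(1) and Theorem \ref{overlap} give
$$\|\eta_\varphi - \eta_\psi\|^2 \leq \|(\varphi - \psi)|_{\cT}\| \leq 2\tau(p) - \tfrac17 \tau(p)^2.$$

Let $\eta$ be the unique element of minimal norm in the closed convex hull of $\{\eta_\varphi : \varphi \in \cC(A)\}$. Properties (a) and (c) pass to $\eta$, so $\eta \neq 0$. By (b) and uniqueness, $u \eta = \eta u$ for all $u \in \mathcal G$. Hence $\theta(T) = \langle T \eta, \eta \rangle$ defines a nonzero element of $\cS$ with $\theta(1 - p) = 0$ and $\theta^u = \theta$ for all $u \in \mathcal G$. Thus $\theta(xT) = \theta(Tx)$ for all $T \in \cM$ and all $x$ in the linear span of $\mathcal N_{pMp}(A)$. This span is $\|\cdot\|_2$-dense in $P$, so $\theta$ is $P$-central by \eqref{CS}.

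\step{2}{Exhaustion.}
Since $A' \cap pMp \subset P$, we have $P' \cap pMp = \mathcal Z(P)$. Take a maximal family of pairwise orthogonal nonzero projections $z_i \in \mathcal Z(P)$ for which there are $P$-central positive functionals $\theta_i$ on $\cM$ with $\theta_i|_M = \tau(z_i \, \cdot)$. Put $q = p - \sum_i z_i$. If $q = 0$, then $\sum_i \theta_i$ converges in norm to an element of $\cC(P)$ and we are done.

Suppose that $q \neq 0$. If $\varphi \in \cC(A)$, then $\varphi^q \in \cC(Aq)$. If $(a_n)$ satisfies \eqref{popa}, so does $(a_n q)$. So Step 1 applies to $Aq \subset qMq$, whose normalizer generates an algebra containing $Pq$. We obtain a nonzero $Pq$-central $\theta \in \cS$ with $\theta(1 - q) = 0$. Such a functional is $P$-central. Write $\theta|_M = \tau(h \, \cdot)$ with $0 \leq h \leq q$. Then $h$ is nonzero and commutes with $P$, so $h \in \mathcal Z(P)$. Choose $\varepsilon > 0$ such that $z = 1_{[\varepsilon, 1]}(h) \neq 0$, and put $k = h^{-1/2} z$. The functional $\theta(k \, \cdot \, k)$ is positive and $P$-central, and it restricts to $\tau(z \, \cdot)$ on $M$. Since $z \leq q$, this contradicts maximality.
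\end{proof}

\begin{rem}
For trivial $G$, the condition $A \npreceq_M \C$ means that $A$ is diffuse. So the argument reproves the strong solidity of the free group factors \cite{OP07} without the complete metric approximation property.

For any $G$ and orthonormal vectors $\xi_1, \dots, \xi_k \in H_\R$, \eqref{relations} gives
\begin{equation}\label{positive}
\sum_{i = 1}^k [W(\xi_i), \ell(\xi_i)] = k - \sum_{i = 1}^k \ell(\xi_i) \ell(\xi_i)^* \geq k - 1 + e_B.
\end{equation}
Hence $\cM$ has no $M$-central state if $\dim H_\R \geq 2$. In that case Theorem \ref{thmA} shows that every regular amenable subalgebra $A \subset M$ satisfies $A \preceq_M \LL(G)$. This is the first assertion of \cite[Corollary C]{Ho12}. We do not repeat the applications that are deduced from it there.
\end{rem}

\section{Property Gamma and extensions of $\LL(G)$}

\subsection{Property Gamma}

\begin{proof}[Proof of Theorem \ref{thmB}]
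By the assumptions on $\pi$, there are orthonormal vectors $\xi_1, \dots, \xi_k \in H_\R$ with $k \geq 2$, and a constant $0 < \kappa \leq 1$, such that
$$\sum_{i = 1}^k \bigl( 1 - \langle \xi_i, \pi(g) \xi_i \rangle \bigr) = \frac12 \sum_{i = 1}^k \|\pi(g) \xi_i - \xi_i\|^2 \geq \kappa \quad \text{for all } g \neq e.$$
Consider the selfadjoint operators $\Delta_i = W(\xi_i) - R_{W(\xi_i)}$. Let $x \in M$ with $\tau(x) = 0$. By \eqref{positive} and \eqref{commutator},
\begin{align*}
\sum_{i} \langle [\Delta_i, \ell(\xi_i)] \widehat x, \widehat x \rangle
&\geq (k - 1) \|x - E_B(x)\|_2^2 + \sum_{g, i} \bigl( 1 - \langle \xi_i, \pi(g) \xi_i \rangle \bigr) |\tau(x u_g^*)|^2 \\
&\geq \kappa \|x\|_2^2.
\end{align*}
The left hand side is at most $2 \|x\|_2 \sum_i \|\Delta_i \widehat x\|$. Therefore
$$\kappa \|x - \tau(x) 1\|_2 \leq 2 \sum_{i = 1}^k \|W(\xi_i) x - x W(\xi_i)\|_2 \quad \text{for all } x \in M.$$
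So the center of $M$ and all the central sequences of $M$ are trivial. As $M$ is tracial and infinite dimensional, it is a ${\rm II_1}$ factor without property Gamma.
\end{proof}

\subsection{Amenable and Gamma extensions}

Let $K_\R$ and $N$ be as in Theorem \ref{thmC}. Call a word \emph{marked} if one of its letters lies in $K_\R$. The vectors $w \otimes \delta_g$ with $w$ marked span a dense subspace of $\LL^2(M) \ominus \LL^2(N)$. We say that a state $\varphi$ on $\cM$ \emph{avoids} $K_\R$ if $\varphi(\ell(w) \ell(w)^*) = 0$ for every marked word $w$.

\begin{lem}\label{avoid}
Let $\varphi$ be a state on $\cM$ with $\varphi|_M = \tau$.
\begin{enumerate}
\item If $\pi | K_\R$ is weakly mixing and $\varphi^{u_g} = \varphi$ for all $g \in G$, then $\varphi$ avoids $K_\R$.
\item If $u \in \mathcal U(M)$ and both $\varphi$ and $\varphi^u$ avoid $K_\R$, then $u \in N$.
\end{enumerate}
\end{lem}

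\begin{proof}
(1) The formula $\langle h v, w \rangle = \varphi(\ell(v) \ell(w)^*)$ defines a positive operator $h$ on $H^{\otimes n}$ which has trace at most $1$ and commutes with $\pi^{\otimes n}$. Its eigenspaces for nonzero eigenvalues are finite dimensional subrepresentations. So $h$ vanishes on each weakly mixing subrepresentation $H^{\otimes j} \otimes K \otimes H^{\otimes (n - j - 1)}$, where $K$ is the complexification of $K_\R$.

(2) Let $w$ be marked. By \eqref{wick} and \eqref{relations}, $W(w) u_g$ is a sum of terms $\ell(v) u_g \ell(v')^*$ in which $v$ or $v'$ is marked. For each of them,
$$|\varphi(u^* \ell(v) u_g \ell(v')^*)|^2 \leq \varphi^u(\ell(v) \ell(v)^*) \, \varphi(\ell(v') \ell(v')^*) = 0.$$
Hence $\tau(u^* W(w) u_g) = 0$. So $\widehat u$ is orthogonal to $\LL^2(M) \ominus \LL^2(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Take $\varphi \in \cC(P)$. Then $\varphi^u = \varphi$ for all $u \in \mathcal U(P)$, and in particular for $u = u_g$. Lemma \ref{avoid} gives $\mathcal U(P) \subset N$.

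(2) The powers of a Haar unitary in $P' \cap P^\omega$ tend weakly to $0$. A diagonal argument therefore gives $v_n \in \mathcal U(P)$ such that $v_n \to 0$ weakly and $\|x v_n - v_n x\|_2 \to 0$ for all $x \in P$. Put $\varphi(T) = \lim_{n \to \omega} \langle T \widehat{v_n}, \widehat{v_n} \rangle$. Then $\varphi|_M = \tau$ and
$$\varphi^u(T) = \lim_{n \to \omega} \langle T R_u \widehat{v_n}, R_u \widehat{v_n} \rangle \qquad (u \in \mathcal U(P), \ T \in \cM).$$
Since $R_{u_g}$ commutes with $\cM$, we have $\varphi^{u_g} = \varphi$. By Lemma \ref{avoid}(1), $\varphi$ avoids $K_\R$.

Let $w$ be a word whose last letter $\xi$ lies in $K_\R$. By \eqref{commutator} and mixing, $[R_{W(\eta)}, \ell(\xi)]$ is compact for all $\eta \in H_\R$. By the Leibniz rule and Lemma \ref{span}(1), $[R_y, \ell(w)^*]$ is compact for all $y \in M_0$. Since $\widehat{v_n} \to 0$ weakly and $\lim_{n \to \omega} \|\ell(w)^* \widehat{v_n}\| = 0$, we get
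$$\lim_{n \to \omega} \|\ell(w)^* R_y \widehat{v_n}\| = 0.$$
This extends to all $y \in M$, because $\|R_y \widehat{v_n}\| = \|y\|_2$. It extends to all marked words $w$, because each has an initial segment whose last letter lies in $K_\R$. Hence $\varphi^u$ avoids $K_\R$ for every $u \in \mathcal U(P)$, and Lemma \ref{avoid}(2) gives $P \subset N$.
\end{proof}

\end{document}
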